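\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[theo]{Assumptions}
\newtheorem{constr}[theo]{Construction}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Pp}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Oc}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Hh}{\mathcal H}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\title[Hilbert schemes of threefold scrolls over $\FF_e$]{Hilbert schemes of threefold scrolls over $\FF_e$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
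\subjclass[2020]{Primary 14C05, 14J30; Secondary 14J60, 14D15}
\keywords{Scrolls, Hirzebruch surfaces, Hilbert scheme, Kodaira--Spencer map}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Fania and Flamini on the Hilbert scheme of certain threefold scrolls over the Hirzebruch surface $\FF_e$, $e\ge2$. These scrolls are smooth points of a component of the expected dimension, whose general point is a scroll over $\FF_0$ or $\FF_1$. The proof also shows that their codimension in this component is always exactly $e-1$.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a projective variety is how it can move in its ambient space. One wants to know whether it is a smooth point of its Hilbert scheme, how large the component through that point is, and whether the nearby varieties are of the same kind.

For scrolls this becomes a question about vector bundles. Non-special scrolls over curves were studied from this point of view in \cite{CCFM}, and scrolls over $K3$ surfaces in \cite{Fl}. For some threefold scrolls over $\FF_0$ and $\FF_1$, the papers \cite{BF,BFF1} found generically smooth components filled up by scrolls over the same surface. Fania and Flamini \cite{FF} discovered that over $\FF_e$, $e\ge2$, the base may change under deformation. The aim of this note is to give a simpler proof of their result.

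Let $C_e$ be a section of minimal self-intersection of $\FF_e$ and $f$ a fiber. For integers $b_e,k$, consider the extensions
\begin{equation}\label{eq:ext}
0\to A_e\to\E\to B_e\to0,
\end{equation}
where
\begin{equation}\label{eq:AB}
A_e=2C_e+(2b_e-k-2e)f,\qquad B_e=C_e+(k-b_e+2e)f .
\end{equation}
They have $c_1(\E)=3C_e+b_ef$ and $c_2(\E)=k$. The hypotheses of \cite{FF} are $e\ge2$ and
\begin{equation}\label{eq:range}
b_e-e<k<2b_e-4e,
\end{equation}
together with $b_e\ge3e+1$, which follows from \eqref{eq:range}. Under these hypotheses we prove the following.

\begin{itemize}
\item[(i)] Every $\E$ as in \eqref{eq:ext} is very ample and gives a scroll of degree $6b_e-9e-k$ in $\Pp^n$, where $n=4b_e-k-6e+4$. All these scrolls are smooth points of the Hilbert scheme and lie on one component $\X_e$, of the expected dimension
\[
n(n+1)+3k-2b_e+3e-5
\]
(Lemma \ref{lem:good} and Theorem \ref{thm:smooth}).
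\item[(ii)] They fill up a locus of codimension $e-1$ in $\X_e$ (Theorem \ref{thm:codim}).
\item[(iii)] Let $\epsilon\in\{0,1\}$, $\epsilon\equiv e\pmod 2$. The general point of $\X_e$ is the scroll over $\FF_\epsilon$ given by a general extension of $B_\epsilon$ by $A_\epsilon$, with the same $k$ and with $b_\epsilon=b_e-\frac32(e-\epsilon)$ (Theorem \ref{thm:general}).
\end{itemize}

These statements contain \cite[Thms.\ 4.5, 5.1, 5.7 and Prop.\ 5.5]{FF}. There the extension is taken to be general, and when $\Ext^1(B_e,A_e)\ne0$ only the bound $\codim\le e-1$ is obtained.

The proof in \cite{FF} applies Hirzebruch--Riemann--Roch to the normal bundle. It then counts parameters, computing $\Ext^1(B_e,A_e)$ and the automorphisms of $\E$ in several numerical ranges. This is done again over $\FF_0$, while the case of $\FF_1$ is quoted from \cite{BFF1}. Finally the two components are identified by degenerating a join of two surfaces. The normal bundle computation and the parameter count are adapted in \cite{BFF2} to other bundles, for $e\le2$. We know of no other proof.

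Here two observations take the place of these steps. First, the differential of the map that parametrizes the scrolls has cokernel $H^1(T_{\FF_e})$ at every point. This gives (ii) and, for $e\le1$, shows that the scrolls fill up a component. No case distinction and no automorphism group is needed. Second, if $\FF_e=\Pp(V)$ is written so that $B_e=\Oc(1)$, then \eqref{eq:ext} deforms along with $V$. This gives (iii).

Several ingredients come from earlier work. The passage from the normal bundle to $T_X$, through the Euler and normal sequences, is as in \cite{BF,FF}. Parametrizing scrolls by a bundle and a basis of its sections is as in \cite{CCFM}. The comparison of $H^1(T_X)$ with the deformations of the base goes back to Kodaira \cite{Ko}. The degeneration of Hirzebruch surfaces along a line in an $\Ext$ group is classical, and it also appears in \cite{FF}. No result of these papers is assumed.

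Section \ref{S:not} collects standard facts. Section \ref{S:vb} deals with the bundles \eqref{eq:ext}. Statement (i) is proved in Section \ref{S:hilb}, and (ii), (iii) in Section \ref{S:gen}. Section \ref{S:ex}, which is not needed for the proof, shows that \eqref{eq:range} can be replaced by the very ampleness of $\E$ and gives examples.

\section{Notation and Preliminaries}\label{S:not}

We work over $\mathbb C$ and follow the conventions of \cite{H}. Line bundles are written additively. A vector bundle $\G$ is \emph{very ample} if $\Oc_{\Pp(\G)}(1)$ is. We call it \emph{good} if it is very ample and $H^i(\G)=0$ for all $i\ge1$.

\subsection{$\Pp^1$-bundles}
Let $\G$ have rank two on a smooth projective variety $Y$, let $q\colon Z=\Pp(\G)\to Y$ be the projection, and put $\ad\G=\mathcal End(\G)/\Oc_Y$. The relative Euler sequence gives $q_*T_{Z/Y}=\ad\G$ and $R^iq_*T_{Z/Y}=0$ for $i\ge1$. Here a local endomorphism $u$ corresponds, up to sign, to the vertical vector field obtained by differentiating $1+tu$ at $t=0$. From $0\to T_{Z/Y}\to T_Z\to q^*T_Y\to0$ we get the exact sequence
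\begin{equation}\label{eq:les}
\cdots\to H^i(\ad\G)\to H^i(T_Z)\to H^i(T_Y)\to H^{i+1}(\ad\G)\to\cdots.
\end{equation}

For $\pi\colon\FF_e=\Pp(\Oc\oplus\Oc(-e))\to\Pp^1$ we have $\ad\G=\Oc(e)\oplus\Oc\oplus\Oc(-e)$. The map $H^0(T_{\FF_e})\to H^0(T_{\Pp^1})$ is onto, because the action of $SL_2$ on $\Pp^1$ lifts to $\G$. So \eqref{eq:les} gives the well-known values
\begin{equation}\label{eq:TF}
\chi(T_{\FF_e})=6,\qquad h^1(T_{\FF_e})=\max\{e-1,0\},\qquad h^2(T_{\FF_e})=0.
\end{equation}

\subsection{Hilbert schemes}
Let $\Hh$ be the Hilbert scheme of $\Pp^n$. Let $X\subset\Pp^n$ be smooth, with normal bundle $N$, and let $\delta\colon H^0(N)\to H^1(T_X)$ be the coboundary of the normal sequence
\begin{equation}\label{eq:normal}
0\to T_X\to T_{\Pp^n}|_X\to N\to0 .
\end{equation}
We use the following facts (cf.\ \cite[\S\S\,3.2, 4.3]{Se}).
\begin{itemize}
\item[(H1)] $T_{[X]}\Hh=H^0(N)$. If $H^1(N)=0$, then $\Hh$ is smooth at $[X]$.
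\item[(H2)] The tangent space to the $PGL_{n+1}$-orbit of $[X]$ is the image of $H^0(T_{\Pp^n})\to H^0(N)$.
\item[(H3)] If $\psi\colon P\to\Hh$ classifies a smooth family and $\psi(p)=[X]$, then the Kodaira--Spencer map of the family at $p$ is $\delta\circ d\psi_p$.
\end{itemize}

\begin{constr}\label{con}
Let $T$ be a smooth irreducible variety and $\{\E_t\}_{t\in T}$ a family of rank-two bundles on the fibers of a smooth projective family of surfaces. By semicontinuity, the locus where the higher cohomology of $\E_t$ vanishes is open. On it the spaces $H^0(\E_t)$ form a vector bundle, of rank $n+1$ say, so very ampleness is an open condition there. Hence $T^\circ=\{t\mid\E_t\text{ is good}\}$ is open.

Suppose $T^\circ\ne\emptyset$, and let $P$ be the variety of pairs formed by a point $t\in T^\circ$ and a basis of $H^0(\E_t)$. It is a principal $GL_{n+1}$-bundle over $T^\circ$, so it is smooth and irreducible. Each basis embeds $\Pp(\E_t)$ in $\Pp^n$. This gives a smooth family of scrolls over $P$, hence an equivariant morphism $\psi\colon P\to\Hh$.
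\end{constr}

\section{Some rank-two vector bundles over $\FF_e$}\label{S:vb}

We treat all $e$ of a given parity at once, including $e=0,1$.

\begin{ass}\label{ass}
Fix integers $c$ and $k$. For every $e\ge0$ with $e\equiv c\pmod2$, put $b_e=(c+3e)/2$ and define $A_e,B_e$ by \eqref{eq:AB}. Set
\[
m=2c-3k,\qquad n=2c-k+4 .
\]
\end{ass}

Every triple $(e,b_e,k)$ arises in this way, with $c=2b_e-3e$. The resulting values of $n$ and $b_\epsilon$ are those of the Introduction.

Let $V_e=\Oc_{\Pp^1}(k-b_e+e)\oplus\Oc_{\Pp^1}(k-b_e+2e)$. Then \eqref{eq:AB} reads
\begin{equation}\label{eq:key}
\FF_e=\Pp(V_e),\qquad B_e=\Oc_{\Pp(V_e)}(1),\qquad A_e=2B_e+mf .
\end{equation}
Note that $m$ and $\deg V_e=2k-c$ do not depend on $e$. The line bundles $B_e$, $A_e-B_e$ and $A_e$ have no higher direct images under $\pi$. Their direct images are $V_e$, $V_e(m)$ and $(\Sym^2V_e)(m)$. Therefore $H^2(A_e-B_e)=0$ and
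\begin{equation}\label{eq:chi}
\chi(A_e-B_e)=3c-4k+2,\qquad \chi(A_e)+\chi(B_e)=n+1 .
\end{equation}

For $\xi\in\Ext^1(B_e,A_e)=H^1(A_e-B_e)$, let $\E_\xi$ be the corresponding extension \eqref{eq:ext}. Fix an affine cover $\{W_i\}$ of $\FF_e$, and represent $\xi$ by a cocycle $(\xi_{ij})$ depending linearly on $\xi$. Then $\E_\xi$ is obtained by gluing the bundles $(A_e\oplus B_e)|_{W_i}$ by the automorphisms $1+\xi_{ij}$. In particular the $\E_\xi$ form a family over $\Ext^1(B_e,A_e)$. We denote by $U_e$ the open set of those $\xi$ for which $\E_\xi$ is good.

\begin{lemma}\label{lem:good}
If \eqref{eq:range} holds, then $U_e=\Ext^1(B_e,A_e)$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:range} says that $B_eC_e=k-b_e+e$ and $A_eC_e=2b_e-k-4e$ are positive. So $A_e$ and $B_e$ are very ample \cite[V, Cor.\ 2.18]{H}. The same two numbers are the lowest degrees of the summands of $\pi_*B_e$ and $\pi_*A_e$. Hence $A_e$, $B_e$ and $\E=\E_\xi$ have no higher cohomology.

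Let $Z\subset\FF_e$ be a subscheme of length two. The restriction maps to $Z$ are onto for $H^0(A_e)$ and $H^0(B_e)$, and $H^0(\E)\to H^0(B_e)$ is onto. Thus $H^0(\E)\to H^0(\E|_Z)$ is onto, so $|\Oc_{\Pp(\E)}(1)|$ embeds $\Pp(\E|_Z)\cong Z\times\Pp^1$. Every subscheme of length two of $\Pp(\E)$ lies in some $\Pp(\E|_Z)$. Therefore $\E$ is very ample.
\end{proof}

\begin{lemma}\label{lem:ad}
For every $\xi$, the inclusion $A_e-B_e=\mathcal Hom(B_e,A_e)\subset\ad\E_\xi$ induces a surjection $H^1(A_e-B_e)\to H^1(\ad\E_\xi)$. Moreover
\[
H^2(\ad\E_\xi)=0,\qquad\chi(\ad\E_\xi)=3c-4k+3 .
\]
\end{lemma}

\begin{proof}
The subbundle $A_e\subset\E_\xi$ induces a filtration of $\ad\E_\xi$ with successive quotients $A_e-B_e$, $\Oc_{\FF_e}$, $B_e-A_e$. The last one has degree $-1$ on the fibers of $\pi$, so all its cohomology vanishes. Hence $Q=\ad\E_\xi/(A_e-B_e)$ has $H^1(Q)=H^2(Q)=0$ and $\chi(Q)=1$. The lemma follows from $H^2(A_e-B_e)=0$ and \eqref{eq:chi}.
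\end{proof}

\section{$3$-dimensional scrolls over $\FF_e$ and their Hilbert schemes}\label{S:hilb}

In this section and the next we assume that $U_e\ne\emptyset$. By Lemma \ref{lem:good} this is so under \eqref{eq:range}.

For $\xi\in U_e$ we have $h^0(\E_\xi)=n+1$ by \eqref{eq:chi}. Construction \ref{con}, applied to the family $\{\E_\xi\}$, gives a smooth irreducible variety $P_e$ over $U_e$ and a morphism
\[
\psi_e\colon P_e\to\Hh .
\]
Its image $\Y_e$ is the locus of the linearly normal scrolls $\Pp(\E_\xi)\cong X\subset\Pp^n$ with $\xi\in U_e$. Their degree is $c_1(\E_\xi)^2-c_2(\E_\xi)=6b_e-9e-k$. Since $P_e$ is irreducible, using only general $\xi$, as in \cite{FF}, does not change the closure of $\Y_e$.

\begin{theo}\label{thm:smooth}
For every $[X]\in\Y_e$ one has $H^i(N)=0$ for $i\ge1$. The locus $\Y_e$ lies in the smooth locus of $\Hh$ and in a unique irreducible component $\X_e$. This component is generically smooth, of the expected dimension
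\[
\dim\X_e=\chi(N)=n(n+1)+3k-2b_e+3e-5 .
\]
\end{theo}

\begin{proof}
Let $X\cong\Pp(\E_\xi)$. By \eqref{eq:les}, \eqref{eq:TF} and Lemma \ref{lem:ad},
\[
H^i(T_X)=0\ \text{ for } i\ge2,\qquad \chi(T_X)=3c-4k+9 .
\]
The scroll $X$ is linearly normal, and $\Oc_X$ and $\Oc_X(1)$ have no higher cohomology. By the Euler sequence, $T_{\Pp^n}|_X$ has no higher cohomology and $H^0(T_{\Pp^n}|_X)=H^0(T_{\Pp^n})$. Now \eqref{eq:normal} gives $H^i(N)=0$ for $i\ge1$ and the exact sequence
\begin{equation}\label{eq:four}
0\to H^0(T_X)\to H^0(T_{\Pp^n})\to H^0(N)\xrightarrow{\ \delta\ }H^1(T_X)\to0 .
\end{equation}
Using $n+1=2c-k+5$, we find
\[
h^0(N)=(n+1)^2-1-(3c-4k+9)=n(n+1)+3k-c-5 .
\]
By (H1), $\Hh$ is smooth of this dimension at $[X]$. Since $\Y_e$ is irreducible and consists of smooth points, it lies in exactly one component.
\end{proof}

\section{The general point of the component $\X_e$}\label{S:gen}

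\subsection{The codimension of $\Y_e$}

\begin{theo}\label{thm:codim}
At every $p\in P_e$, the cokernel of $d\psi_e\colon T_pP_e\to H^0(N)$ is isomorphic to $H^1(T_{\FF_e})$. Consequently
\[
\codim_{\X_e}\Y_e=\max\{e-1,0\}.
\]
\end{theo}

\begin{proof}
Let $p$ lie over $\xi\in U_e$, and let $[X]=\psi_e(p)$, with scroll map $\varphi\colon X\to\FF_e$. Let
\[
\kappa\colon T_\xi U_e=H^1(A_e-B_e)\to H^1(T_X)
\]
be the Kodaira--Spencer map of the family of the $\Pp(\E_\xi)$ over $U_e$.

Changing the basis of $H^0(\E_\xi)$ moves $[X]$ through its whole $PGL_{n+1}$-orbit. So the image of $d\psi_e$ contains $\ker\delta$, by (H2) and \eqref{eq:four}. The family over $P_e$ is pulled back from $U_e$, and $T_pP_e\to T_\xi U_e$ is onto. So $\delta\circ d\psi_e$ has the same image as $\kappa$, by (H3). Since $\delta$ is onto, we obtain
\[
\Coker d\psi_e\cong\Coker\kappa .
\]

To compute $\kappa$, take $\eta\in H^1(A_e-B_e)$. The gluing maps of $\E_{\xi+t\eta}$ are
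\[
1+\xi_{ij}+t\eta_{ij}=(1+t\eta_{ij})(1+\xi_{ij}).
\]
Thus $\Pp(\E_{\xi+t\eta})$ is obtained from $X$ by regluing the open sets $\varphi^{-1}(W_i)$ by the fiberwise automorphisms $1+t\eta_{ij}$. By definition, $\kappa(\eta)$ is the class of their derivatives at $t=0$. These are the vertical vector fields given by the sections $\eta_{ij}$ of $\ad\E_\xi$. Hence $\kappa$ is, up to sign, the composition
\[
H^1(A_e-B_e)\to H^1(\ad\E_\xi)\to H^1(T_X).
\]
By Lemma \ref{lem:ad} the first map is onto and $H^2(\ad\E_\xi)=0$. By \eqref{eq:les} the second map then has cokernel $H^1(T_{\FF_e})$. This proves the first assertion.

It follows that $d\psi_e$ has constant rank $\dim\X_e-h^1(T_{\FF_e})$. By generic smoothness this rank is $\dim\Y_e$, and we conclude by \eqref{eq:TF}.
\end{proof}

\subsection{The components $\X_e$ and $\X_\epsilon$ are equal}

\begin{prop}\label{prop:spec}
Let $0\le e'<e$ with $e'\equiv e\pmod2$. Then $U_{e'}\ne\emptyset$ and $\Y_e\subset\overline{\Y_{e'}}$.
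\end{prop}

\begin{proof}
Write $V_e=\Oc(a)\oplus\Oc(a+e)$ and $r=(e-e')/2$. Then $V_{e'}=\Oc(a+r)\oplus\Oc(a+e-r)$. The Koszul complex of the forms $x^r,y^{e-r}$ on $\Pp^1$ is an extension
\[
0\to\Oc(a)\to V_{e'}\to\Oc(a+e)\to0 .
\]
Multiplying its class by $t\in\mathbb A^1$ gives a bundle $\mathcal V$ on $\Pp^1\times\mathbb A^1$ with $\mathcal V_0\cong V_e$ and $\mathcal V_t\cong V_{e'}$ for $t\ne0$. Put
\[
\mathcal S=\Pp(\mathcal V),\qquad\mathcal B=\Oc_{\mathcal S}(1),\qquad\mathcal A=2\mathcal B+mf,
\]
where $f$ is the pull-back of $\Oc_{\Pp^1}(1)$. By \eqref{eq:key}, the fiber of $(\mathcal S,\mathcal A,\mathcal B)$ over $t=0$ is $(\FF_e,A_e,B_e)$, and all other fibers are isomorphic to $(\FF_{e'},A_{e'},B_{e'})$.

Since $\Pp^1\times\mathbb A^1$ is covered by two affine open sets,
\[
H^2(\mathcal S,\mathcal A-\mathcal B)=H^2(\Pp^1\times\mathbb A^1,\mathcal V(m))=0 .
\]
The ideal sheaf of the fiber $t=0$ is isomorphic to $\Oc_{\mathcal S}$. So the restriction map $H^1(\mathcal S,\mathcal A-\mathcal B)\to H^1(\FF_e,A_e-B_e)$ is onto. Hence, for any $\xi\in U_e$, the bundle $\E_\xi$ is the fiber over $t=0$ of an extension of $\mathcal B$ by $\mathcal A$ on $\mathcal S$.

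Apply Construction \ref{con} to this extension, with $T=\mathbb A^1$. The open set $T^\circ$ contains $0$, hence also points $t\ne0$, so $U_{e'}\ne\emptyset$. The part of $P$ over $t\ne0$ is dense in $P$ and maps into $\Y_{e'}$. Therefore $\psi(P)\subset\overline{\Y_{e'}}$. The fiber of $P$ over $0$ gives all the linearly normal scrolls associated with $\E_\xi$, and $\xi\in U_e$ was arbitrary.
\end{proof}

\begin{theo}\label{thm:general}
Let $\epsilon\in\{0,1\}$, $\epsilon\equiv e\pmod2$. Then
\[
\X_e=\X_\epsilon=\overline{\Y_\epsilon}.
\]
Thus the general point of $\X_e$ is the scroll over $\FF_\epsilon$ given by a general extension of $B_\epsilon$ by $A_\epsilon$, and every scroll of $\Y_e$ is a flat limit in $\Pp^n$ of such scrolls.
\end{theo}

\begin{proof}
We have $U_\epsilon\ne\emptyset$ and $\Y_e\subset\overline{\Y_\epsilon}$, trivially if $e=\epsilon$ and by Proposition \ref{prop:spec} otherwise. By Theorem \ref{thm:codim}, $\overline{\Y_\epsilon}$ is the whole component $\X_\epsilon$. By Theorem \ref{thm:smooth}, $\X_e$ is the only component containing $\Y_e$.
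\end{proof}

This completes the proof of statements (i)--(iii).

\begin{rem}
If \eqref{eq:range} holds for $e$, it holds for $\epsilon$, since it can be written as $c+e<2k$ and $k<c-e$. In that case $\Y_\epsilon$ contains the scrolls of all the extensions of $B_\epsilon$ by $A_\epsilon$. Note also that $\X_e$ is unirational, because it is dominated by the rational variety $P_\epsilon$.
\end{rem}

\section{Examples}\label{S:ex}

Condition \eqref{eq:range} was used only to produce good bundles. The next statement shows that Theorems \ref{thm:smooth}, \ref{thm:codim} and \ref{thm:general} apply to every very ample bundle with the given Chern classes. That such a bundle is an extension \eqref{eq:ext} is known (cf.\ \cite{Br} and \cite[Prop.\ 7.2]{AB}); we include the argument.

\begin{prop}\label{prop:all}
Let $\E$ be a very ample rank-two bundle on $\FF_e$ with $c_1(\E)=3C_e+b_ef$ and $c_2(\E)=k$. Then $\E\cong\E_\xi$ for some $\xi\in U_e$.
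\end{prop}

\begin{proof}
On every fiber $f$ the bundle $\E$ is ample of degree $3$, so $\E|_f\cong\Oc(2)\oplus\Oc(1)$. By base change, $\pi_*\E(-2C_e)$ is a line bundle, and its pull-back is a subbundle of $\E(-2C_e)$. So $\E$ is an extension of $C_e+vf$ by $2C_e+uf$ for some integers $u,v$. The Chern classes give $u+v=b_e$ and $u+2v-2e=k$, that is, \eqref{eq:AB}.

The system $|\Oc_{\Pp(\E)}(1)|$ embeds $\Pp(\E|_f)\cong\FF_1$ as a surface of degree $3$. This surface cannot lie in a $\Pp^3$, since a smooth cubic surface in $\Pp^3$ has $K^2=3$, whereas $K_{\FF_1}^2=8$. Hence $H^0(\E)\to H^0(\E|_f)\cong\mathbb C^5$ is onto for every $f$, so $\pi_*\E$ is globally generated on $\Pp^1$. As $R^1\pi_*\E=0$, we get $H^i(\E)=H^i(\pi_*\E)=0$ for $i\ge1$.
\end{proof}

\noindent
(1) Take $e=4$ and $b_4=k=18$, one of the examples of \cite[\S\,6]{FF}. Then $n=34$ and $\dim\X_4=1215$. Here $\Ext^1(B_4,A_4)\cong\mathbb C$, so \cite{FF} bounds the codimension of $\Y_4$ only from above. By Theorem \ref{thm:codim} and Proposition \ref{prop:spec} we have a chain
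\[
\overline{\Y_4}\subset\overline{\Y_2}\subset\overline{\Y_0}=\X_4
\]
of varieties of dimensions $1212$, $1214$ and $1215$.

\medskip

\noindent
(2) Let $s\ge e\ge2$, and put $M=C_e+sf$ and $H=C_e+(e+1)f$. Since $M$ is base point free, three general sections of $M$ have no common zero. They define a rank-two bundle $\E$ by
\[
0\to H-M\to H^{\oplus3}\to\E\to0 .
\]
It is very ample, being a quotient of $H^{\oplus3}$ with $H$ very ample. It has $b_e=s+2e+2$ and $k=M^2+MH+H^2=3s+3$. Thus $k-(2b_e-4e)=s-1>0$, and \eqref{eq:range} fails. By Proposition \ref{prop:all}, the conclusions of Theorems \ref{thm:smooth}, \ref{thm:codim} and \ref{thm:general} still hold for its scroll in $\Pp^{s+2e+9}$.

\end{document}
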